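\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumptions}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
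\newcommand{\rb}{\overline{\rho}}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\eb}{\overline{\eta}}

\title[A short proof of simultaneous lifting]{A short proof of simultaneous lifting for residual Galois representations with the same semi-simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikoloski proved that two suitable modulo $p$ Galois representations, valued in reductive groups, have geometric lifts which are of Steinberg shape at one common set of auxiliary primes. He deduced that two non-split odd two-dimensional representations of $\Gamma_\Q$ with the same semi-simplification come, under mild hypotheses, from newforms of equal weight, level and character. We give a short proof of both theorems, without quoting any global result on the existence of lifts.
\end{abstract}

\maketitle
\tableofcontents

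\section{Introduction}

Ramakrishna \cite{Ram02} showed how to lift an odd modulo $p$ Galois representation to a geometric $p$-adic one, at the price of ramification at finitely many auxiliary primes. Hamblen and Ramakrishna \cite{HR08} extended this to reducible representations, and Fakhruddin, Khare and Patrikis \cite{FKP21,FKP22} to general reductive groups. In these works the auxiliary primes are tailored to the representation being lifted. Nikoloski \cite{Nik25} showed that one set of primes can serve two representations at once. The purpose of this paper is to simplify his proof.

Let $p$ be an odd prime, $F$ a totally real field, and $S$ a finite set of finite places containing those above $p$. Let $E/\Q_p$ be a finite extension with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. For $i=1,2$ let $G_i$ be a smooth affine group scheme over $\cO$ whose identity component $G_i^0$ is split reductive and not a torus, and whose component group is finite \'etale of order prime to $p$. Let $G_i^{\der}$ be the derived group of $G_i^0$, with Lie algebra $\fg_i$, and let $Z_i$ be the maximal central torus of $G_i^0$. We require $p$ to be very good for $G_i^{\der}$ and prime to the degree of the isogeny $G_i^{\der}\times Z_i\to G_i^0$. This holds for $p\gg_{G_1,G_2}0$, and no other bound on $p$ is needed for Theorem \ref{thmA}.

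Let $\rb_i:\Gamma_{F,S}\to G_i(k)$ be continuous. Fix a lift $\mu_i:\Gamma_{F,S}\to (G_i/G_i^{\der})(\cO)$ of $\rb_i \bmod G_i^{\der}$, de Rham above $p$, which we call the multiplier. Put
\[
K=F(\rb_1,\rb_2,\mu_p),\qquad V=\rb_1(\fg_1\otimes k)\oplus\rb_2(\fg_2\otimes k),
\]
with the adjoint action, and let $V^*$ be the Tate dual of $V$. The hypotheses of \cite{Nik25} are as follows.

\begin{assump}\label{ass}\leavevmode
\begin{enumerate}
\item $H^1(\Gal(K/F),V^*)=0$.
\item No simple $\Fp[\Gamma_F]$-module is a subquotient of both $V$ and $V^*$.
\item $H^0(\Gamma_F,V)=H^0(\Gamma_F,V^*)=0$.
\item For $v\in S$ we are given lifts $\rho_{i,v}:\Gamma_{F_v}\to G_i(\cO)$ of $\rb_i|_{\Gamma_{F_v}}$ with multiplier $\mu_i$. They are de Rham and Hodge--Tate regular when $v\mid p$.
\item Each $\rb_i$ is odd: the subspace of $\fg_i\otimes k$ fixed by any complex conjugation has the dimension of the flag variety of $G_i^{\der}$.
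\end{enumerate}
\end{assump}

\begin{theorem}[See \S\ref{ss:lift}]\label{thmA}
Suppose that Assumptions \ref{ass} hold, and let $c\ge1$. There are a finite extension $\cO'$ of $\cO$ with uniformizer $\varpi'$, a finite set $Q$ of primes outside $S$ which split completely in $K$, and geometric lifts $\rho_i:\Gamma_{F,S\cup Q}\to G_i(\cO')$ of $\rb_i$ with multiplier $\mu_i$, such that the following hold for both $i=1$ and $i=2$.
\begin{enumerate}
\item At $v\in S$, the representation $\rho_i$ is congruent modulo $\varpi^c$ to a strict conjugate of $\rho_{i,v}$. It has the inertial type of $\rho_{i,v}$, and also its Hodge type if $v\mid p$.
\item At $v\in Q$ there are a split maximal torus and a root $\alpha$ such that a strict conjugate of $\rho_i$ sends inertia into the root group $U_\alpha$, and a Frobenius element to a point $t$ of the torus with $\alpha(t)=N(v)$.
\item Up to central elements, the image of $\rho_i\bmod\varpi'^2$ contains the kernel of $G_i^{\der}(\cO'/\varpi'^2)\to G_i^{\der}(\cO'/\varpi')$.
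\end{enumerate}
\end{theorem}

Here strict conjugation is conjugation by an element with trivial reduction. The inertial type is the restriction to inertia of the Weil--Deligne representation, without its monodromy operator. Part (2) is the condition at the auxiliary primes in the lifting theorem of \cite[\S4]{Nik25}.

The motivation is a question of Gee and Pozzi, who asked when two given non-split extensions with the same semi-simplification come from two lattices in the representation attached to one eigenform. The main result of \cite{Nik25} produces two newforms in the same space. Write $\kappa$ for the cyclotomic character and $[\,\cdot\,]$ for the Teichm\"uller lift.

\begin{theorem}[See \S\ref{ss:main}]\label{thmB}
Let $p\ge5$, let $\cb:\Gamma_\Q\to k^\times$ be an odd character with $\cb\ne\kb^{\pm1}$, and let
\[
\rb_1=\begin{pmatrix}\cb&*\\0&1\end{pmatrix},\qquad \rb_2=\begin{pmatrix}1&*'\\0&\cb\end{pmatrix}
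\]
be continuous non-semi-simple representations $\Gamma_\Q\to\GL_2(k)$. For every integer $r\ge2$ there are newforms $f_1,f_2$ of weight $r$, of the same level, and of character $[\cb\,\kb^{1-r}]$, such that $\rb_i$ is the reduction of a stable lattice in the $p$-adic representation attached to $f_i$.
\end{theorem}

As in \cite{FKP21,FKP22,Nik25}, we first build approximate lifts, then shrink a Selmer group, and then pass to an exact lift. The savings come from three places.

\begin{itemize}
\item We lift the single representation $(\rb_1,\rb_2)$ into $G_1\times G_2$. Its Frobenius elements at a few \emph{model primes} are prescribed at the start, and later primes copy them or their powers. Thus the Chebotarev conditions we need are visibly consistent.
\item The doubling argument (Proposition \ref{doubling}) adjusts a Frobenius element by multiplying it by inertia at the primes already chosen. Together with the pigeonhole principle, this replaces the upper densities, the auxiliary families of cocycles and the linear disjointness lemmas of \cite[\S3]{Nik25} and \cite[\S\S3--4]{FKP22}.
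\item A new prime can shrink one Selmer group while leaving the other exactly as it was, provided that both still need shrinking (Proposition \ref{oneprime}). So either representation can wait for the other, and no structure theory of relative Selmer groups is required.
\end{itemize}
For Theorem \ref{thmB}, upper triangular local lifts also replace the case-by-case study of local deformation rings in \cite[\S5.2]{Nik25}.

Several ideas are borrowed. Doubling is due to Khare, Larsen and Ramakrishna \cite{KLR05}, and applying the pigeonhole principle to a sequence of primes is a classical device for solvable embedding problems \cite[\S9.5]{NSW08}. Trivial primes come from \cite{HR08}. The use of Lazard's theorem and the final iteration come from \cite{FKP21}; Luo \cite{Luo} also expresses that iteration through the exponent of a Selmer group. The use of two levels in Proposition \ref{both} is Nikoloski's idea \cite[\S4.2]{Nik25}. We also follow him in matching conductors at $p$ by a wild character, building on \cite[Lemma 6.1.6]{BLGG12}, and in using Deligne's bound at the auxiliary primes.

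\section{Notation and two lemmas}

Put $G=G_1\times G_2$, $Z=Z_1\times Z_2$, $\fg=\fg_1\oplus\fg_2$, $\rb=(\rb_1,\rb_2)$, and $\rho_v=(\rho_{1,v},\rho_{2,v})$ for $v\in S$. Write $\Gamma_v=\Gamma_{F_v}$. \emph{All lifts of $\rb$ and of its restrictions have multiplier $(\mu_1,\mu_2)$.} Across a square-zero ideal $I$, the obstruction to lifting lies in $H^2$ of $\fg\otimes I$, and cocycles $h$ act simply transitively on lifts by $\rho\mapsto\exp(h)\rho$. Since $p$ is very good, $\fg$ is the direct sum of its simple factors. Assumptions \ref{ass} are unaffected by enlarging $\cO$.

For $v\in S$ let $R_v$ be the framed lifting ring with our multiplier and with the inertial type of $\rho_v$, and with its Hodge type if $v\mid p$. By \cite[Theorem A]{BG19}, the ring $R_v[1/p]$ is generically regular and equidimensional. Its dimension is $\dim\fg$ if $v\nmid p$, and $\dim\fg+[F_v:\Q_p]\nu(\fg)$ if $v\mid p$, where $\nu$ denotes the number of positive roots. Every $\cO$-point of $R_v$ is congruent modulo $\varpi^c$ to a regular point of $R_v[1/p]$ defined over a finite extension \cite[Lemma 4.9]{FKP21}. After enlarging $\cO$ and rescaling $c$, \emph{we may and do assume that each $\rho_v$ is a regular point}.

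A hat denotes the kernel of reduction to $k$, so $\widehat G=\widehat G^{\der}\times\widehat Z$. On a subgroup of $\Gamma_K$, a lift $\rho$ takes values in $\widehat G$, and its second component is determined by the multiplier. We write $\rho^{\der}$ for the first. For a global lift $\rho$ over $\cO$ or $\cO/\varpi^n$, let $L(\rho)$ be the fixed field of the kernel of $(\rho^{\der},\kappa)$ on $\Gamma_K$. It is Galois over $F$.

A prime $v\notin S$ is \emph{trivial} if it splits completely in $K$. When we choose such a prime we also choose a decomposition group, an arithmetic Frobenius $\sigma_v$, and a generator $\tau_v$ of the pro-$p$ quotient of inertia. Lifts at $v$ factor through the group generated by $\sigma_v,\tau_v$ with the relation $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{N(v)}$. Suppose that $\phi$ is a local class in a finite unramified $p$-primary module, and that $\psi$ is an unramified class in its Tate dual. Their local Tate pairing is
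\begin{equation}\label{tame}
\langle\phi,\psi\rangle_v=\langle\phi(\tau_v),\psi(\sigma_v)\rangle
\end{equation}
up to a unit, which we absorb in the choice of $\tau_v$. For this formula, Poitou--Tate duality and the Greenberg--Wiles formula, see \cite[Chapters VII, VIII]{NSW08}.

Let $\Delta$ be a closed normal subgroup of $\Gamma_F$. For $\gamma\in\Delta$ and $\theta=\sum n_g g\in\Z[\Gamma_F]$, put $\gamma^\theta=\prod g\gamma^{n_g}g^{-1}\in\Delta$, with the factors in any fixed order. If $\phi$ is a cocycle of $\Gamma_F$ in a module on which $\Delta$ acts trivially, then $\phi|_\Delta$ is an equivariant homomorphism, so
\begin{equation}\label{groupring}
\phi(\gamma^\theta)=\theta\,\phi(\gamma).
\end{equation}

\begin{lem}\label{separate}
Let $A,B$ be finite $\Gamma_F$-modules with no common simple subquotient, on which $\Delta$ acts trivially. Given $\gamma',\gamma''\in\Delta$, there is $\gamma\in\Delta$ such that $\phi(\gamma)=\phi(\gamma')$ for all $\phi\in Z^1(\Gamma_F,A)$ and $\psi(\gamma)=\psi(\gamma'')$ for all $\psi\in Z^1(\Gamma_F,B)$.
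\end{lem}

\begin{proof}
A maximal two-sided ideal of $\Z[\Gamma_F]$ which contains the annihilator of $A$ is the annihilator of a simple subquotient of $A$, and it determines that subquotient. The same holds for $B$, so the two annihilators are comaximal. Choose $\theta$ acting as $1$ on $A$ and as $0$ on $B$, and take $\gamma=(\gamma')^{\theta}(\gamma'')^{1-\theta}$.
\end{proof}

\begin{lem}\label{inject}
If $\rho$ is a global lift over $\cO$ or $\cO/\varpi^n$, then restriction to $\Gamma_{L(\rho)}$ is injective on $H^1(\Gamma_F,V^*)$.
\end{lem}

\begin{proof}
Suppose that $\psi$ vanishes on $\Gamma_{L(\rho)}$. Then the submodule $\psi(\Gamma_K)$ of $V^*$ is an equivariant quotient of $\Gal(L(\rho)/K)\subset\widehat G^{\der}\times\Z_p^\times$. By the congruence filtration, each of its simple subquotients is trivial or occurs in $V$. Assumption (2) excludes the second possibility, and then (3) gives $\psi(\Gamma_K)=0$. Now (1) gives $\psi=0$.
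\end{proof}

\section{Doubling method}

In this section the pairings between $V$ and $V^*$ take values in $\Fp$.

\subsection{Steinberg lifts and model primes}

By a \emph{root of $G_i$} we mean a split maximal torus $T_\alpha$ of $G_i^{\der}$ together with a root $\alpha$ of it. Let $u_\alpha:\mathbb G_a\to U_\alpha$ parametrize the root group, let $X_\alpha$ be the corresponding root vector, and let $H_\alpha=d\alpha^\vee(1)$. Let $\lambda_\alpha:\fg\to\cO$ be the projection to $\mathrm{Lie}\,T_\alpha$ along the root spaces and the other summand of $\fg$, followed by $d\alpha$. Thus $\lambda_\alpha(H_\alpha)=2$.

Fix a finite set $\Phi_i$ of roots of $G_i$, for varying tori, whose root vectors span $\fg_i\otimes k$. Such a set exists. Indeed, for one torus the $X_\beta$ and $H_\beta$ span, because $p$ is very good, and $H_\beta$ is a combination of the root vectors $X_\beta$, $X_{-\beta}$ and $\Ad(u_{-\beta}(1))X_\beta$.

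\begin{defn}
Let $(\alpha_1,\alpha_2)\in\Phi_1\times\Phi_2$, $T=T_{\alpha_1}\times T_{\alpha_2}$ and $U=U_{\alpha_1}\times U_{\alpha_2}$. A lift $\rho_v:\Gamma_v\to G(\cO)$ at a trivial prime is \emph{Steinberg} for this pair if
\[
t=\rho_v^{\der}(\sigma_v)\in\widehat T(\cO),\qquad\alpha_1(t)=\alpha_2(t)=N(v),\qquad u=\rho_v^{\der}(\tau_v)\in\widehat U(\cO).
\]
Any such $(t,u)$ defines a lift. The \emph{defect} of the lift, or of $t$, is $\ord_\varpi\prod_\beta(1-\beta(t))$, where $\beta$ runs over all roots of $T$.
\end{defn}

Fix a finite set $W$ of trivial primes, the \emph{model primes}, with a surjection $W\to\Phi_1\times\Phi_2$. By Assumption (1) and Chebotarev's theorem, we can take $W$ so large that no non-zero class in $H^1(\Gamma_{F,S},V^*)$ vanishes at all of $W$. For a finite set $\Sigma\supset S\cup W$, a class in $H^1(\Gamma_{F,\Sigma},V^*)$ which vanishes at every prime of $\Sigma$ is then zero. By duality,
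\begin{equation}\label{sha}
H^2(\Gamma_{F,\Sigma},V)\longrightarrow\bigoplus_{v\in\Sigma}H^2(\Gamma_v,V)\quad\text{is injective.}
\end{equation}

At each $w\in W$ fix an unramified Steinberg lift $\rho_w$ for the pair attached to $w$, such that $t_w=\rho_w^{\der}(\sigma_w)$ has no root value $\beta(t_w)$ of finite order. To find $t_w$, multiply $\prod_i\alpha_i^\vee(N(w)^{1/2})$ by a general point, with trivial reduction, of the torus $(\ker\alpha_1\cap\ker\alpha_2)^0$. This works because every root other than $\pm\alpha_i$ is non-trivial on that torus, and $\cO$ has finitely many roots of unity. All positive powers of $t_w$ have finite defect.

If $t$ is such a power, $q=\alpha_1(t)=\alpha_2(t)$, and $v$ is a trivial prime, put
\begin{equation}\label{copy}
t[v]=t\cdot\prod_{i=1,2}\alpha_i^\vee\bigl((N(v)/q)^{1/2}\bigr).
\end{equation}
Square roots are taken in $1+p\Z_p$. Then $\alpha_i(t[v])=N(v)$. Once $N(v)$ is $p$-adically close enough to $q$, the element $t[v]$ has the same defect as $t$ and is as close to $t$ as we like.

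\subsection{Interpolating local classes}

\begin{prop}\label{doubling}
Let $\Sigma\supset S$ be finite, and let $J/F$ be a finite Galois extension containing $K$ and unramified at the finite primes outside $\Sigma$. Let $z=(z_v)\in\bigoplus_{v\in\Sigma}H^1(\Gamma_v,V)$. For $1\le j\le s$ let $g_j\in\Gamma_K$ and $X_j,Y_j\in V$. Suppose that the $X_j$ generate the group $V$ and that
\begin{equation}\label{recip}
\sum_{v\in\Sigma}\langle z_v,\psi\rangle_v+\sum_j\langle X_j,\psi(g_j)\rangle=0\qquad\text{for all }\psi\in H^1(\Gamma_{F,\Sigma},V^*).
\end{equation}
Then there are $2s$ distinct primes $v_j,v_j'\notin\Sigma$ and a class $h\in H^1(\Gamma_F,V)$, unramified outside $\Sigma$ and these primes, such that $h|_\Sigma=z$ and
\[
\sigma_v|_J=g_j|_J,\qquad h(\tau_v)=X_j/2,\qquad h(\sigma_v)=Y_j\qquad\text{for }v\in\{v_j,v'_j\}.
\]
\end{prop}

\begin{proof}
We construct disjoint sets of primes $Q_a=\{v_{a,1},\dots,v_{a,s}\}$ outside $\Sigma$, and classes $h_a\in H^1(\Gamma_{F,\Sigma\cup Q_a},V)$, for $a=1,2,\dots$. Write $\sigma_{a,j},\tau_{a,j}$ for the generators at $v_{a,j}$, and put $D_{a,j}=h_a(\sigma_{a,j})$. We have no control over $D_{a,j}$, but we shall arrange that
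\begin{gather*}
\sigma_{a,j}|_J=g_j|_J,\qquad h_a|_\Sigma=z,\qquad h_a(\tau_{a,j})=X_j,\\
h_b(\sigma_{a,j})=h_a(\sigma_{b,j})=2Y_j-D_{a,j}\qquad\text{for }a<b.
\end{gather*}
This suffices. As $V^s$ is finite, there are $a<b$ with $D_{a,j}=D_{b,j}$ for all $j$. The primes of $Q_a\cup Q_b$ and the class $h=(h_a+h_b)/2$ then have the required properties.

Suppose that $Q_a$ and $h_a$ are given for $a<b$. Put $\Sigma'=\Sigma\cup\bigcup_{a<b}Q_a$. Extend $z$ to $\Sigma'$ by taking at $v_{a,j}$ the unramified class with value $2Y_j-D_{a,j}$ on Frobenius. Let $\Delta\subset\Gamma_J$ be the closed normal subgroup of $\Gamma_F$ generated by inertia at $\Sigma'\setminus\Sigma$. We claim that there are $\gamma_1,\dots,\gamma_s\in\Delta$ such that
\begin{enumerate}
\item[(i)] $h_a(\gamma_jg_j)=2Y_j-D_{a,j}$ for all $a<b$ and all $j$;
\item[(ii)] $\sum_{v\in\Sigma'}\langle z_v,\psi\rangle_v+\sum_j\langle X_j,\psi(\gamma_jg_j)\rangle=0$ for all $\psi\in H^1(\Gamma_{F,\Sigma'},V^*)$.
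\end{enumerate}
By Lemma \ref{separate} we may solve (i) and (ii) separately. For (i), the homomorphism $(h_a)_{a<b}:\Delta\to V^{b-1}$ is onto, since it sends $\tau_{a,j}$ to $X_j$ in position $a$ and to zero in the other positions. For (ii), consider the functionals $\psi\mapsto\sum_j\langle X_j,\psi(\gamma_j)\rangle$ on $H^1(\Gamma_{F,\Sigma'},V^*)$, for $(\gamma_j)\in\Delta^s$. They form a group. Their common kernel consists of the classes vanishing on $\Delta$, so it is $H^1(\Gamma_{F,\Sigma},V^*)$. They are therefore all the functionals that vanish on this subspace. By \eqref{recip}, the left side of (ii) for $\gamma_j=1$ is such a functional, so it can be cancelled. This proves the claim.

Take a finite Galois extension of $F$, containing $J$, through which the $h_a$ and the classes in (ii) factor. By Chebotarev's theorem, choose distinct primes $v_{b,j}\notin\Sigma'$ such that $\sigma_{b,j}$ agrees with $\gamma_jg_j$ on this extension. By \eqref{tame} and Poitou--Tate duality, (ii) is exactly the condition for the existence of $h_b\in H^1(\Gamma_{F,\Sigma'\cup Q_b},V)$ with $h_b|_{\Sigma'}=z$ and $h_b(\tau_{b,j})=X_j$. This class is unramified at the earlier sets $Q_a$ and has the required values there, and (i) gives the values of $h_a$ at $Q_b$.
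\end{proof}

\subsection{Lifting modulo all powers of \texorpdfstring{$\varpi$}{the uniformizer}}

\begin{thm}\label{infinite}
There is a lift $\rho_\infty:\Gamma_F\to G(\cO)$, possibly ramified at infinitely many primes, with the following properties.
\begin{enumerate}
\item It is strictly conjugate to $\rho_v$ at $v\in S$, and equal to $\rho_w$ at $w\in W$.
\item Every prime outside $S$ at which it ramifies is trivial, and there it is Steinberg with the defect of some $t_w$.
\item $\rho_\infty^{\der}(\Gamma_K)=\widehat G^{\der}(\cO)$.
\end{enumerate}
\end{thm}

\begin{proof}
The compact $p$-adic Lie group $\widehat G^{\der}(\cO)$ has a finite set of topological generators. For each generator choose a new trivial prime $v$, and let $\rho_v$ be the unramified lift with $\rho_v^{\der}(\sigma_v)$ equal to that generator. Let $\Sigma_1$ consist of these primes and $S\cup W$, and let $\varrho_1=\rb$.

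Suppose that we have a finite set $\Sigma_n\supset\Sigma_1$, a lift $\varrho_n:\Gamma_{F,\Sigma_n}\to G(\cO/\varpi^n)$, and $\cO$-valued lifts $\rho_v$ of $\varrho_n|_{\Gamma_v}$ for $v\in\Sigma_n$. By \eqref{sha}, $\varrho_n$ lifts to some $\varrho':\Gamma_{F,\Sigma_n}\to G(\cO/\varpi^{n+1})$. Define local cocycles $z_v$ by $\rho_v\equiv\exp(\varpi^nz_v)\varrho'\pmod{\varpi^{n+1}}$.

Consider the pairs $(g,X)$ with
\[
g\in\Gamma_{L(\varrho_n)}\,\sigma_w,\qquad X\in kX_{\alpha_1}+kX_{\alpha_2},
\]
where $w\in W$ and $(\alpha_1,\alpha_2)$ is attached to $w$. Suppose that $\psi\in H^1(\Gamma_{F,\Sigma_n},V^*)$ is killed by all the functionals $\psi\mapsto\langle X,\psi(g)\rangle$. Subtracting the value at $g=\sigma_w$ shows that $\psi(\Gamma_{L(\varrho_n)})$ is orthogonal to all these $X$, which generate $V$. So $\psi=0$ by Lemma \ref{inject}. Hence every functional on $H^1(\Gamma_{F,\Sigma_n},V^*)$ is a finite sum of these, and we can choose pairs $(g_j,X_j)$ satisfying \eqref{recip}. By appending cancelling pairs $(g,X),(g,-X)$, we arrange that the $X_j$ generate $V$.

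Let $w_j$ be the model prime of $(g_j,X_j)$. Then $\kappa(g_j)=N(w_j)$ and $\varrho_n^{\der}(g_j)=t_{w_j}\bmod\varpi^n$. Define $Y_j$ by
\[
t_{w_j}\equiv\exp(\varpi^nY_j)\,\varrho'^{\,\der}(g_j)\pmod{\varpi^{n+1}}.
\]
Apply Proposition \ref{doubling}, with $J$ obtained from $K(\varrho')$ by adjoining enough $p$-power roots of unity. Put $\varrho_{n+1}=\exp(\varpi^nh)\varrho'$, and add the new primes to $\Sigma_n$ to form $\Sigma_{n+1}$.

At $v=v_j$ or $v'_j$, the map $\varrho_{n+1}^{\der}$ sends $\sigma_v$ to $t_{w_j}$ and $\tau_v$ to $\exp(\varpi^nX_j/2)\in U$. So $\varrho_{n+1}|_{\Gamma_v}$ is the reduction of a Steinberg lift $\rho_v$ with $\rho_v^{\der}(\sigma_v)=t_{w_j}[v]$, which has the defect of $t_{w_j}$. At $v\in\Sigma_n$ the cocycles $h|_{\Gamma_v}$ and $z_v$ differ by a coboundary. If $v$ is trivial, this coboundary is zero and we keep $\rho_v$. If $v\in S$, we absorb it by conjugating $\rho_v$ by an element congruent to $1$ modulo $\varpi^n$.

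This completes the induction. The conjugations converge, and $\rho_\infty=\varprojlim\varrho_n$ has the stated properties.
\end{proof}

\section{Passing to finite ramification}

Fix $\rho_\infty$ as in Theorem \ref{infinite}. From now on $\rho_v=\rho_\infty|_{\Gamma_v}$ for $v\in S$. Put $L=L(\rho_\infty)$, and let $A_m=\fg/\varpi^m$ with the action of $\Ad\rho_\infty$. Its Tate dual is $A_m^*=\Hom_\cO(A_m,\cO/\varpi^m)(1)$, and pairings now take values in $\cO/\varpi^m$. The modules $A_m$ and $A_m^*$ are successive extensions of copies of $V$ and of $V^*$ respectively. So they have no invariants and no common simple subquotient.

A \emph{block} of $\fg$ is the sum of the simple factors in one $\Gamma_F$-orbit. Each block lies in $\fg_1$ or in $\fg_2$. For Theorem \ref{thmB} the blocks are just $\fg_1$ and $\fg_2$.

\subsection{Local families}

For each local lift $\rho_v$ that we use, we choose a lift $\iota_v:\Gamma_v\to G(\cO[[x_1,\dots,x_{n_v}]])$ with $\iota_v(0)=\rho_v$. Its derivative at $0$ is a linear map $D\iota_v:\cO^{n_v}\to Z^1(\Gamma_v,\rho_v(\fg))$. Let $Z_v$ be the saturation of the image. Taylor's formula gives
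\begin{equation}\label{taylor}
\iota_v(x+\varpi^ay)\equiv\exp\bigl(\varpi^aD\iota_v(y)\bigr)\,\iota_v(x)\pmod{\varpi^{a+b}}
\end{equation}
for $x\in\varpi^b\cO^{n_v}$, $y\in\cO^{n_v}$ and $a\ge b\ge1$.

\emph{Let $v\in S$.} By the $p$-adic implicit function theorem, a neighbourhood of the regular point $\rho_v$ in the generic fibre of $R_v$ is parametrized by convergent power series. After rescaling the variables they have integral coefficients, and this gives $\iota_v$. Then $Z_v\otimes E$ is the tangent space of $R_v[1/p]$. It contains the cocycles whose classes lie in the Bloch--Kato subspace $H^1_f$, since these preserve the inertial and Hodge types. For a block $\fb$, the number $\dim H^1_f(\Gamma_v,\fb_E)-\dim H^0(\Gamma_v,\fb_E)$ is $0$ if $v\nmid p$. If $v\mid p$, it is $[F_v:\Q_p]\nu(\fb)$, by \cite[Corollary 3.8.4]{BK90} and Hodge--Tate regularity. Comparing with the dimension of $R_v[1/p]$, we see that these cocycles fill $Z_v\otimes E$.

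\emph{Let $\rho_v$ be Steinberg,} given by $(t,u)$, with finite defect $\delta$. Define $\iota_v^{\der}$ by
\[
\sigma_v\mapsto g\,t't\,g^{-1},\qquad\tau_v\mapsto g\,u'u\,g^{-1},\qquad g=\prod_\beta u_\beta(x_\beta).
\]
Here $\beta$ runs over the roots of $T$, and $t'$, $u'$ are the universal points of the formal groups of $\ker\alpha_1\cap\ker\alpha_2$ and of $U$. There are $\dim\fg$ variables. A cocycle $z\in Z_v$ has $z(\sigma_v)\in\ker\lambda_{\alpha_1}\cap\ker\lambda_{\alpha_2}$. Take as its coordinates this value and the coefficients of $X_{\alpha_1},X_{\alpha_2}$ in $z(\tau_v)$. In these coordinates $D\iota_v$ is a triangular square matrix with determinant $\prod_\beta(1-\beta(t))$. So $D\iota_v$ is injective and its image contains $\varpi^\delta Z_v$. The image contains the coboundaries: those of root vectors come from $g$, and those of $\mathrm{Lie}\,T$ from $u'$. When $u=1$ we get
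\begin{equation}\label{tangent}
Z_v=\{z:\ \lambda_{\alpha_1}(z(\sigma_v))=\lambda_{\alpha_2}(z(\sigma_v))=0,\ \ z(\tau_v)\in\cO X_{\alpha_1}+\cO X_{\alpha_2}\}.
\end{equation}

In all cases $Z_v$ contains the coboundaries and is the direct sum of its parts $Z_v(\fb)$ valued in the blocks. Moreover
\begin{equation}\label{rank}
\operatorname{rank}Z_v(\fb)-\operatorname{rank}\fb=\begin{cases}0&\text{if }v\nmid p,\\ [F_v:\Q_p]\,\nu(\fb)&\text{if }v\mid p.\end{cases}
\end{equation}

\subsection{Selmer groups}

\begin{lem}\label{constants}
There are integers $C_1,C_2\ge0$ such that, for every $m$:
\begin{enumerate}
\item $\varpi^{C_1}$ kills $H^1(\Gal(L/F),A_m)$;
\item for each simple factor $\fs$ of $\fg$, every element of $\varpi^{C_2}\End_\cO(\fs)$, extended by zero on the other factors, acts on $A_m$ as some element of $\Z[\Gamma_F]$ does.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{infinite}(3), $\mathcal G=\Gal(L/F)$ is a compact $p$-adic Lie group with Lie algebra $\fg_E\oplus\Q_p$. By Lazard's comparison theorem \cite[V.2.4.10]{Laz65}, $H^1(\mathcal G,\fg_E)$ embeds in the Lie algebra cohomology $H^1(\fg_E\oplus\Q_p,\fg_E)$. The latter vanishes, as $\fg_E$ is semi-simple. The group $H^1(\mathcal G,\fg_E/\fg)$ is cofinitely generated, and its divisible part is the image of $H^1(\mathcal G,\fg_E)$, so it is finite. It contains every $H^1(\mathcal G,A_m)$, because $\fg_E/\fg$ has no invariants. This gives (1).

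The $\Q_p$-span of $\Ad\rho_\infty(\Gamma_F)$ is an algebra. Taking logarithms, we see that it contains $\ad(\fs_E)$. By Burnside's theorem it contains $\End_E(\fs_E)$. Clearing denominators gives (2).
\end{proof}

Let $e=\ord_\varpi(p)$. We fix the following constants, in this order.
\begin{itemize}
\item $C=C_1+C_2$ and $M=(e+1)(C+1)$.
\item An integer $d$ which bounds the defects of $t_w$ and $t_w^{p^M}$ for $w\in W$, and which satisfies $\varpi^dZ_v\subset\operatorname{im}D\iota_v$ for $v\in S$.
\item $n_0=2M+2d+c$.
\end{itemize}

\begin{defn}
An \emph{admissible set} is a finite set $\Sigma\supset S\cup W$, outside which $\rho_\infty\bmod\varpi^{n_0}$ is unramified, such that each $v\in\Sigma\setminus S$ is trivial and is equipped with a Steinberg lift $\rho_v\equiv\rho_\infty|_{\Gamma_v}\pmod{\varpi^{n_0}}$ of defect at most $d$.
\end{defn}

Admissible sets exist by Theorem \ref{infinite}. For such a set, $\varpi^dZ_v\subset\operatorname{im}D\iota_v$ for all $v\in\Sigma$. Let $1\le m\le M$. Since $Z_v$ is saturated, $Z_v/\varpi^m$ embeds in $Z^1(\Gamma_v,A_m)$, and it contains all coboundaries. Its image in $H^1(\Gamma_v,A_m)$ is our local condition at $v$. These conditions and their annihilators define groups
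\[
\Sel_m(\Sigma)\subset H^1(\Gamma_{F,\Sigma},A_m),\qquad\Sel^*_m(\Sigma)\subset H^1(\Gamma_{F,\Sigma},A_m^*).
\]
Both are direct sums over the blocks. We write $\Sel_{i,m}(\Sigma)$ for the part of $\Sel_m(\Sigma)$ belonging to $\fg_i$.

\begin{lem}\label{balance}
For $a\le m\le M$, the natural maps identify $\Sel_a$ with $\Sel_m[\varpi^a]$ and $\Sel_a^*$ with $\Sel_m^*[\varpi^a]$. In each block, $\Sel_m$ is killed by $\varpi^{m-1}$ if and only if $\Sel_m^*$ is.
\end{lem}

\begin{proof}
As there are no invariants, $H^1(\Gamma_{F,\Sigma},A_a)=H^1(\Gamma_{F,\Sigma},A_m)[\varpi^a]$, and likewise for the duals. The local condition at level $a$ is the preimage of the one at level $m$, because $Z_v$ is saturated. The same is true of the dual conditions, because $Z_v/\varpi^m\to Z_v/\varpi^a$ is onto. This proves the first assertion.

For the second, it is now enough to show that the $\fb$-parts of $\Sel_m$ and $\Sel_m^*$ have the same order for every $m$. We use the Greenberg--Wiles formula for the ratio of these orders. The global terms are $1$. By \eqref{rank}, the finite places together contribute $|\cO/\varpi^m|^{[F:\Q]\nu(\fb)}$. An involution of $\fb_E$ has a fixed space of dimension at least $\nu(\fb)$. For a complex conjugation, oddness says that these dimensions add up to $\nu(\fg)$, so equality holds in each block. Each of the $[F:\Q]$ real places therefore contributes $|\cO/\varpi^m|^{-\nu(\fb)}$, and the ratio is $1$.
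\end{proof}

We say that the index $i$ is \emph{obstructed at level $m$} if $\varpi^{m-1}\Sel_{i,m}(\Sigma)\ne0$. By Lemma \ref{balance}, it is then obstructed at all lower levels.

\subsection{Shrinking both Selmer groups}

\begin{prop}\label{oneprime}
Let $\Sigma$ be admissible, let $C<m\le M$, and let $I\subset\{1,2\}$ be the set of indices obstructed at level $m$. There are linear maps $\ell_i:\Sel_{i,m}(\Sigma)\to\cO/\varpi^m$ for $i\in I$, each having $\varpi^C$ in its image, with the following property. For any integers $(a_i)_{i\in I}$ there is an admissible set $\Sigma\cup\{v\}$ such that
\[
\Sel_{i,m}(\Sigma\cup\{v\})=\ker(a_i\ell_i)\qquad\text{for all }i\in I.
\]
\end{prop}

\begin{proof}
\emph{The roots.} Let $i\in I$. By Lemma \ref{balance} there are a block $\fb_i\subset\fg_i$ and classes $\phi_i\in\Sel_m$, $\psi_i\in\Sel_m^*$ belonging to it, neither killed by $\varpi^{m-1}$. The reduction of $\psi_i$ modulo $\varpi$ is then non-zero. By Lemma \ref{inject} there is $\alpha_i\in\Phi_i$ such that the homomorphism $\gamma\mapsto\langle X_{\alpha_i},\psi_i(\gamma)\rangle\bmod\varpi$ is non-zero on $\Gamma_L$. The simple factor $\fs_i$ containing $X_{\alpha_i}$ must lie in $\fb_i$. A group is not the union of two proper subgroups, so there is $\gamma^*\in\Gamma_L$ for which $\langle X_{\alpha_i},\psi_i(\gamma^*)\rangle$ is a unit for all $i\in I$. For $i\notin I$ choose any $\alpha_i\in\Phi_i$.

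\emph{The functionals.} Let $i\in I$. By Lemma \ref{constants}(1), $\varpi^{m-1-C_1}\phi_i$ is not inflated from $\Gal(L/F)$. So $\phi_i(\Gamma_L)\not\subset\varpi^{C_1+1}A_m$. This group is stable under $\Gamma_F$, which permutes the simple factors of $\fb_i$ transitively. Hence for some $\gamma\in\Gamma_L$ the $\fs_i$-component of $\phi_i(\gamma)$ is not divisible by $\varpi^{C_1+1}$. By Lemma \ref{constants}(2), some $\theta\in\Z[\Gamma_F]$ sends $\phi_i(\gamma)$ to $\varpi^CH_{\alpha_i}$ and acts as zero on the summands of $A_m$ other than $\fs_i/\varpi^m$. Put
\[
\gamma_i=\gamma^\theta,\qquad\ell_i(\phi)=\lambda_{\alpha_i}(\phi(\gamma_i)).
\]
By \eqref{groupring}, $\ell_i(\phi_i)=2\varpi^C$, and all cocycles valued in $\fg_{3-i}/\varpi^m$ vanish at $\gamma_i$.

\emph{The prime.} By Lemma \ref{separate}, choose $\gamma_0\in\Gamma_L$ on which cocycles in $A_m$ take the same values as on $\prod_{i\in I}\gamma_i^{a_i}$, and cocycles in $A_m^*$ the same values as on $\gamma^*$. Let $w$ be a model prime for $(\alpha_1,\alpha_2)$, and put
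\[
\sigma=\gamma_0\,\sigma_w^{p^M}.
\]
The functionals $\lambda_{\alpha_i}$ on $A_m$ and $\langle X_{\alpha_i},\cdot\rangle$ on $A_m^*$ are invariant under $\sigma_w$, the second because $\alpha_i(t_w)=N(w)$. Composed with a cocycle, each gives a homomorphism on the group generated by $\sigma_w$, which must vanish at $\sigma_w^{p^M}$. Therefore, for $i\in I$ and $\phi\in\Sel_{i,m}(\Sigma)$,
\begin{equation}\label{values}
\lambda_{\alpha_i}(\phi(\sigma))=a_i\ell_i(\phi),\qquad\langle X_{\alpha_i},\psi_i(\sigma)\rangle\text{ is a unit.}
\end{equation}
By Chebotarev's theorem, choose $v\notin\Sigma$ such that $\sigma_v$ agrees with $\sigma$ on a large finite Galois extension. We take this extension to split $\rho_\infty\bmod\varpi^{n_0}$ and the classes in \eqref{values}, and to contain enough $p$-power roots of unity. Let $\rho_v$ be the unramified Steinberg lift with $\rho_v^{\der}(\sigma_v)=t_w^{p^M}[v]$, as in \eqref{copy}. Then $\Sigma\cup\{v\}$ is admissible.

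\emph{The new Selmer groups.} Let $i\in I$ and $\phi\in\Sel_{i,m}(\Sigma\cup\{v\})$. By \eqref{tangent}, $\phi(\tau_v)=xX_{\alpha_i}$ for some $x\in\cO/\varpi^m$. The local pairings of $\phi$ with $\psi_i$ sum to zero, and they vanish away from $v$. By \eqref{tame} and \eqref{values}, the pairing at $v$ is a unit multiple of $x$. So $x=0$, and $\phi\in\Sel_{i,m}(\Sigma)$. For a class in $\Sel_{i,m}(\Sigma)$, condition \eqref{tangent} at $v$ says exactly that $a_i\ell_i(\phi)=0$.
\end{proof}

\begin{prop}\label{both}
There is an admissible set for which neither index is obstructed at level $M$.
\end{prop}

\begin{proof}
Put $m=C+1$, and start from any admissible set.

Suppose first that both indices are obstructed at level $m$, and apply Proposition \ref{oneprime} at that level. If $\varpi^{m-1}$ kills both $\ker\ell_1$ and $\ker\ell_2$, take $a_1=a_2=1$ and we are done. Otherwise, say $\varpi^{m-1}\ker\ell_1\neq0$, and take $(a_1,a_2)=(1,0)$. Both indices remain obstructed at level $m$, and $\Sel_m$ becomes strictly smaller. This can happen only finitely often, so the proposition holds in this case.

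In general we may suppose that an index, say $1$, is obstructed at level $M$. Apply Proposition \ref{oneprime} at level $M$ with $a_1=p^m$, and with any $a_2$. The map $p^m\ell_1$ is non-zero, since $C+em=M-1$, and it vanishes on $\Sel_{1,M}[\varpi^m]=\Sel_{1,m}$. So $\Sel_{1,M}$ shrinks while $\Sel_{1,m}$ is unchanged. Repeat until the index $1$ is no longer obstructed at level $M$. It is still obstructed at level $m$. If the index $2$ is now obstructed at level $m$, we are in the first case. If not, we are done.
\end{proof}

\subsection{The geometric lifts}\label{ss:lift}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Sigma$ from Proposition \ref{both}, and put $Q=\Sigma\setminus S$. By Lemma \ref{balance}, $\Sel_M^*=\Sel_{M-1}^*$. So every class in $\Sel_M^*$ reduces to zero in $H^1(\Gamma_{F,\Sigma},V^*)$.

For $n\ge n_0$ we construct lifts $\varrho_n:\Gamma_{F,\Sigma}\to G(\cO/\varpi^n)$ and points $x_{v,n}\in\varpi^{M+d}\cO^{n_v}$, for $v\in\Sigma$, such that
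\[
\varrho_n|_{\Gamma_v}=\iota_v(x_{v,n})\bmod\varpi^n,\qquad\varrho_{n+1}\equiv\varrho_n\pmod{\varpi^{n+1-M}}.
\]
Begin with $\varrho_{n_0}=\rho_\infty\bmod\varpi^{n_0}$ and $x_{v,n_0}=0$. The congruences ensure that every $\varrho_n$ induces the given action on $A_M$.

Given $\varrho_n$, use \eqref{sha} to lift it to $\varrho':\Gamma_{F,\Sigma}\to G(\cO/\varpi^{n+1})$, and write $\iota_v(x_{v,n})\equiv\exp(\varpi^nz_v)\varrho'$ with $z_v\in Z^1(\Gamma_v,V)$. The pairing of $\varpi^{M-1}z_v\in Z^1(\Gamma_v,A_M)$ with a class in $\Sel_M^*$ is the pairing of $z_v$ with its reduction, so it is zero. By Poitou--Tate duality there are $h\in Z^1(\Gamma_{F,\Sigma},A_M)$ and $z'_v\in Z_v$ with
\[
h|_{\Gamma_v}=\varpi^{M-1}z_v+z'_v\bmod\varpi^M\qquad(v\in\Sigma).
\]
Choose $y_v$ with $D\iota_v(y_v)=\varpi^dz'_v$, and put
\[
\varrho_{n+1}=\exp(\varpi^{n+1-M}h)\,\varrho',\qquad x_{v,n+1}=x_{v,n}+\varpi^{n+1-M-d}y_v.
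\]
Apply \eqref{taylor} with $b=M+d$ and $a=n+1-M-d\ge b$. Modulo $\varpi^{n+1}$ it gives
\[
\varrho_{n+1}|_{\Gamma_v}=\exp(\varpi^{n+1-M}z'_v)\,\iota_v(x_{v,n})=\iota_v(x_{v,n+1}),
\]
which completes the induction.

The $\varrho_n$ converge to a lift $(\rho_1,\rho_2):\Gamma_{F,\Sigma}\to G(\cO)$, whose restriction to $\Gamma_v$ is $\iota_v(\lim x_{v,n})$. The choice of the families $\iota_v$ gives part (2) and the statement about types in part (1). In particular the lifts are de Rham above $p$. Finally, $(\rho_1,\rho_2)\equiv\rho_\infty\pmod{\varpi^{n_0+1-M}}$, which gives the congruence in (1), and also (3).
\end{proof}

\section{\texorpdfstring{$\GL_2$}{GL2}-representations with the same semi-simplification}

We now take $F=\Q$ and $G_1=G_2=\GL_2$, with $p,\cb,\rb_i,r$ as in Theorem \ref{thmB}. Let $S$ consist of $p$ and the primes at which some $\rb_i$ ramifies. The multiplier is the determinant. For both representations we choose
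\[
\mu=\kappa^{r-1}[\cb\,\kb^{1-r}]=[\cb]\langle\kappa\rangle^{r-1},\qquad\text{where }\langle\kappa\rangle=\kappa/[\kb].
\]

\subsection{Verification of assumptions}

\begin{lem}\label{verify}
Parts (1), (2), (3) and (5) of Assumptions \ref{ass} hold.
\end{lem}

\begin{proof}
Over $k$, the constituents of $V$ are $1,\cb^{\pm1}$, and those of $V^*$ are $\kb,\kb\,\cb^{\pm1}$. A common $\Fp[\Gamma_\Q]$-subquotient would make a character in the first list $\Gal(k/\Fp)$-conjugate to one in the second. By parity, $1$ can only be matched with $\kb\,\cb^{\pm1}$, and $\cb^{\pm1}$ only with $\kb$. Both possibilities give $\cb=\kb^{\pm1}$. This proves (2), and also $H^0(\Gamma_\Q,V^*)=0$. A non-split extension of distinct characters has only scalar endomorphisms, so $H^0(\Gamma_\Q,V)=0$. Part (5) holds because $\cb$ is odd.

The group $P=\Gal(K/\Q(\cb,\mu_p))$ has index prime to $p$ in $\Gal(K/\Q)$. The two extension classes embed it equivariantly in $k(\cb)\oplus k(\cb^{-1})$. For each constituent $B$ of $V^*$, part (2) now gives $H^1(\Gal(K/\Q),B)=\Hom_{\Gamma_\Q}(P,B)=0$. This proves (1).
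\end{proof}

\subsection{Local lifts at primes in \texorpdfstring{$S$}{S}}

The conductor of a local representation means that of its Weil--Deligne representation.

\begin{prop}\label{local}
After enlarging $\cO$, there are lifts $\rho_{i,\ell}$ for $\ell\in S$ as in Assumption (4), with Hodge--Tate weights $\{0,r-1\}$ at $p$, and integers $c\geq 1$ and $\mathfrak f_\ell\geq 0$ independent of $i$, with the following property. Any lift which has the inertial type of $\rho_{i,\ell}$ and is congruent to it modulo $\varpi^c$ has conductor exponent $\mathfrak f_\ell$.
\end{prop}

\begin{proof}
Fix $i$ and $\ell$, and restrict everything to $\Gamma_\ell$. Let $\eb=\cb^{\pm1}$ be the ratio of the first diagonal character of $\rb_i$ to the second, and let $b\in H^1(\Gamma_\ell,k(\eb))$ be the extension class. Let $\eta$ be a lift of $\eb$. As $p$ is odd, the diagonal characters have unique lifts with ratio $\eta$ and product $\mu$. So any lift of $b$ to $H^1(\Gamma_\ell,\cO(\eta))$ gives an upper triangular lift of $\rb_i$ with determinant $\mu$. The obstruction to lifting $b$ lies in $H^2(\Gamma_\ell,\cO(\eta))$. This group is dual to $H^0(\Gamma_\ell,(E/\cO)(\kappa/\eta))$, so it vanishes unless $\eb=\kb$.

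\emph{Case 1: $\ell\ne p$ and $\cb\ne\kb^{\pm1}$ on $\Gamma_\ell$.} Take $\eta=[\eb]$. The inertial type is $[\cb]\oplus1$. No lift of $\rb_i|_{\Gamma_\ell}$ has non-zero monodromy, since its semi-simplification would then be a twist of $\kappa\oplus1$. So $\mathfrak f_\ell$ is the conductor exponent of $[\cb]$.

\emph{Case 2: $\ell\ne p$ and $\cb=\kb^{\pm1}$ on $\Gamma_\ell$.} If $\eb\ne\kb$, then also $\eb\ne1$, so $H^1(\Gamma_\ell,k(\eb))=0$. The representation splits, and we can exchange its two characters. We may thus assume that $\eb=\kb$, and we take $\eta=\kappa$. By Kummer theory $b$ lifts. After adding $\varpi$ times the Kummer class of $\ell$ if necessary, the lift is ramified. Then $\rho_{i,\ell}$ is ramified and has trivial inertial type. If $c$ is large, any lift congruent to it is also ramified, so $\mathfrak f_\ell=1$.

\emph{Case 3: $\ell=p$.} Enlarge $\cO$ so that it contains a primitive $p$-th root of unity $\zeta$ with $n=\ord_\varpi(\zeta-1)\ge2$. Using local class field theory, take
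\[
\eta=[\eb]\langle\kappa\rangle^{r-1}\xi,\qquad\xi:\Q_p^\times\to1+\varpi\cO,\qquad\xi(1+p)=\zeta.
\]
The value $\xi(p)$ is at our disposal. If $\eb\ne\kb$, any choice will do.

If $\eb=\kb$, write $\kappa/\eta=1+\varpi^jx$ with $j$ maximal. The reduction $\overline x$ is a non-zero element of the plane $H^1(\Gamma_p,k)=\Hom(\Q_p^\times,k)$. It spans the image of the connecting map $H^0(\Gamma_p,(E/\cO)(\kappa/\eta))\to H^1(\Gamma_p,k)$. By local duality, $b$ lifts if and only if $\overline x\cup b=0$. Now $(\kappa/\eta)(1+p)-1$ has valuation $n$, while $(\kappa/\eta)(p)$ can be any element of $1+\varpi\cO$. The value $1+\varpi$ makes $\overline x$ span the unramified line, and the values in $1+\varpi^n\cO$ give all the other lines. So we can arrange that $\overline x\cup b=0$.

Up to tame characters of finite order, the diagonal characters of the resulting lift are $\kappa^{r-1}\xi^{1/2}$ and $\xi^{-1/2}$. It is de Rham, because $\eta$ is a finitely ramified twist of $\kappa^{r-1}$ with $r\ge2$, so that $H^1_g(\Gamma_p,E(\eta))=H^1(\Gamma_p,E(\eta))$ \cite[\S3]{BK90}. Its inertial type is a sum of two distinct characters, each of conductor $p^2$. Such a type admits no monodromy, so $\mathfrak f_p=4$.
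\end{proof}

\subsection{Main result}\label{ss:main}

We use the following modularity theorem of Skinner--Wiles and Pan (\cite{SW99}, \cite[Theorem 1.0.2]{Pan22}). Let $p\ge5$, and let $\rho:\Gamma_\Q\to\GL_2(\overline\Q_p)$ be continuous, irreducible, odd, finitely ramified and residually reducible. If $\rho$ is de Rham at $p$ with Hodge--Tate weights $\{0,r-1\}$, where $r\ge2$, then it is attached to a newform of weight $r$.

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{verify} and Proposition \ref{local}, Theorem \ref{thmA} applies, with the integer $c$ of that proposition. It gives a set $Q$ and lifts $\rho_1,\rho_2$ with determinant $\mu$ and Hodge--Tate weights $\{0,r-1\}$. They are absolutely irreducible: by part (3) of the theorem, a stable line would reduce to a line stable under $\mathfrak{sl}_2(k)$. So $\rho_i$ is a lattice in the representation attached to a newform $f_i$ of weight $r$. The character of $f_i$ is $\mu\kappa^{1-r}=[\cb\,\kb^{1-r}]$.

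By local-global compatibility \cite{Car86,Sai97}, the exponent of a prime $\ell$ in the level of $f_i$ is the conductor exponent of $\rho_i|_{\Gamma_\ell}$. This is $0$ outside $S\cup Q$, and it is $\mathfrak f_\ell$ for $\ell\in S$. Let $\ell\in Q$. Then inertia acts unipotently, and the eigenvalues of Frobenius have ratio $\ell$. If $\rho_i$ were unramified at $\ell$, these eigenvalues would have equal complex absolute values by Deligne's theorem \cite{Del74}, which is impossible. So the exponent at $\ell$ is $1$. Both newforms therefore have level
\[
\prod_{\ell\in S}\ell^{\mathfrak f_\ell}\prod_{\ell\in Q}\ell.\qedhere
\]
\end{proof}

\end{document}
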